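# A first-order proof of Wehrheim's regularity theorem for Banach space valued Cauchy–Riemann equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wehrheim's $L^p$ regularity theorem for Cauchy–Riemann equations with totally real boundary conditions in a Banach space. Regularity follows from Schwarz reflection and one difference quotient, and the linear a priori estimate follows by rescaling. The only elliptic input is the scalar inequality $\|\nabla v\|_p\le C\|\bar\partial v\|_p$ on the plane. Our hypotheses are weaker and our estimate is stronger than in the original. We also show that a boundedness property of charts, used tacitly in the original, cannot be dropped from its claim of uniformity in the order of differentiation.

## 1. Introduction

Fix $1<p<\infty$. Let $\mathbb H=\{(s,t):t\ge0\}$, let $\Omega\subset\mathbb H$ be a compact two-dimensional submanifold, and let $K\subset\operatorname{int}\Omega$ be compact. Interiors are taken relative to $\mathbb H$.

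Let $X$ be a real Banach space and $\mathcal L\subset X$ a nonempty smooth submanifold. We always assume Wehrheim's hypothesis:

**$(H_p)$** $\mathcal L$ is modelled on a closed subspace of $L^p(M,\mathbb R^d)$, for some closed manifold $M$.

A family $J:\Omega\to\operatorname{End}X$ is *admissible* if $J^2=-1$ and $X=T_x\mathcal L\oplus J(z)T_x\mathcal L$ for all $x\in\mathcal L$ and $z\in\Omega$. Put $\bar\partial_J=\partial_s+J\partial_t$ and consider
$$
\bar\partial_Ju=G\ \text{ on }\Omega,\qquad u(\Omega\cap\partial\mathbb H)\subset\mathcal L. \tag{1}
$$
We say that $\mathcal L$ has *bounded charts* if each of its points has a submanifold chart for which the derivative of each order is bounded, with a bound that may depend on the order.

**Theorem A.** *Let $k\ge1$.*

(i) *If $u\in W^{1,2p}(\Omega,X)$ solves (1), with $G\in W^{k,p}$ and admissible $J\in W^{k,\infty}$, then $u\in W^{k+1,p}(K,X)$.*

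(ii) *Let $J_0$ be continuous and admissible, and let $u_0:\Omega\to X$ be continuous with $u_0(\Omega\cap\partial\mathbb H)\subset\mathcal L$. There is $\delta>0$ such that for every $c$ there is $C$ with the following property. If $u,G,J$ are as in (i) and*
$$
\|u-u_0\|_{L^\infty}\le\delta,\qquad\|J-J_0\|_{L^\infty}\le\delta,\qquad\|J\|_{W^{k,\infty}}\le c,
$$
*then*
$$
\|u\|_{W^{k+1,p}(K)}\le C\bigl(1+\|\nabla^kG\|_{L^p(\Omega)}\bigr).
$$

(iii) *If $\mathcal L$ has bounded charts, then $\delta$ can be chosen independently of $k$.*

**Theorem B.** *Let $x\in W^{1,\infty}(\mathbb R,\mathcal L)$ and let $J\in W^{1,\infty}$ be admissible. Suppose $u\in L^p(\Omega,X)$ satisfies*
$$
\Bigl|\int_\Omega\langle u,\partial_s\psi+\partial_t(J^*\psi)\rangle\Bigr|\le c_u\|\psi\|_{L^{p'}},\qquad \tfrac1p+\tfrac1{p'}=1,
$$
*for all $\psi\in W^{1,\infty}(\Omega,X^*)$ supported in $\operatorname{int}\Omega$ such that $\psi(s,0)$ annihilates $J(s,0)T_{x(s)}\mathcal L$. Then $u\in W^{1,p}(K,X)$ and*
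$$
\|u\|_{W^{1,p}(K)}\le C\bigl(c_u+\|u\|_{L^p(\Omega)}\bigr),
$$
*with $C$ independent of $u$.*

### Previous results

Throughout, $q=2p$ if $k=1$ and $q=p$ if $k\ge2$.

Wehrheim's main theorem [W, Theorem 1.2] assumes $u,G\in W^{k,q}$, $J\in W^{k+1,\infty}$ and smooth $u_0,J_0$. Its estimate is
$$
\|u-u_0\|_{W^{k+1,p}(K)}\le C\bigl(1+\|G\|_{W^{k,q}}+\|u-u_0\|_{W^{k,q}}\bigr). \tag{2}
$$
Since $W^{k,q}\subset W^{1,2p}$, Theorem A gives both her regularity statement and (2). Theorem B is [W, Theorem 1.3], and [W, Corollary 1.4] follows from it by integration by parts.

One qualification is needed. The statement in [W] takes $\delta$ independent of $k$ without mentioning bounded charts. Its proof uses them, since it bounds derivatives up to order $k+1$ on a chart chosen before $k$. With bounded charts, Theorem A gives the statement exactly as printed. Without them, independence of $k$ is false (Section 6), and Theorem A gives everything else. Finite-dimensional and real-analytic submanifolds have bounded charts. So do the gauge-theoretic Lagrangians of [W], by the explicit charts in [W, Lemma 4.3].

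The proof in [W] follows the finite-dimensional scheme of [MS, Appendix B]. It constructs coordinates adapted to both $\mathcal L$ and $J$, and derives weak Dirichlet and Neumann problems for the components of $u$. It develops Banach-valued theory for these problems, and finishes with a separate iteration for $k=2$, $p\le2$.

Nguyen [Ng, Appendix C] gives a refined and corrected version of the theorem. Related statements appear in Lipyanskiy [L, Lemmas 27–28] and Daemi–Fukaya–Lipyanskiy [DFL, Appendix B]. The Banach-valued proofs known to me go through the Laplacian.

### What is new

We never change coordinates in the nonlinear problem. A tangential difference quotient of $u$ satisfies an exact *linear* boundary condition, uniformly close to a constant one. Reflection handles the constant condition, and the error is absorbed.

This proves regularity, with uniform bounds on bounded sets of data, for all $k$ and $p$ at once (Section 3). It needs no second-order equation, no Dirichlet or Neumann theory, no $J$-dependent charts, no quantitative implicit function theorem and no iteration of exponents.

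Section 4 makes the bound linear. The argument printed in [W] does not justify this point: it uses a uniform $W^{k,q}$ bound on a transformed complex structure that depends on $u$.

The individual tools are classical. Using $(H_p)$ through Fubini's theorem is Wehrheim's idea. Difference quotients are Nirenberg's method [Ni], and reflection is standard in finite dimensions [IS]. Section 4 uses a pointwise Landau inequality of the kind in [MSh], and a dyadic subdivision in the spirit of [BS]. Both are proved here.

## 2. Tools

We write $|\cdot|$ for Banach and operator norms. We put $|\nabla^jv|=\sum_{|\alpha|=j}|\partial^\alpha v|$ and $\|v\|_{k,p}^p=\sum_{j\le k}\int|\nabla^jv|^p$. Rectangles are closed, parallel to the axes, and contained in $\mathbb H$. The notation $R'\Subset R$ means $R'\subset\operatorname{int}R$. Boundary values always refer to $\partial\mathbb H$.

Besides the scalar Sobolev and Poincaré inequalities, we quote two scalar results.

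* **Calderón–Zygmund** [St, III.1.3]: $\|\nabla v\|_p\le C_p\|(\partial_s+i\partial_t)v\|_p$ for $v\in C_c^\infty(\mathbb R^2,\mathbb C)$.
* **Hardy–Littlewood** [St, I.1]: the operator $g\mapsto\sup_{h>0}h^{-1}\int_0^h|g(\cdot+\tau)|\,d\tau$ is bounded on $L^p(\mathbb R)$.

### Sobolev calculus

For maps from a rectangle to any Banach space,
$$
\|v\|_{2p}\le C\|v\|_{1,p}^{1/p}\|v\|_p^{1-1/p},\qquad\|v\|_\infty\le C\|v\|_{1,2p}. \tag{3}
$$
For smooth $v$, apply the scalar embeddings $W^{1,1}\subset L^2$ and $W^{1,2p}\subset L^\infty$ to $|v|^p$ and $|v|$ respectively. The general case follows by density, which also shows that $W^{1,2p}$ maps are continuous. We need two consequences.

*Products.* For operator-valued $A$,
$$
S_k(A,w):=\sum_{j=1}^k\bigl\|\,|\nabla^jA|\,|\nabla^{k-j}w|\,\bigr\|_p\le C\|A\|_{k,q}\|w\|_{k-1,2p}. \tag{4}
$$
Put both factors in $L^{2p}$, except when $j=k\ge2$, where they go in $L^p$ and $L^\infty$. In particular $W^{k,q}\cdot W^{k,p}\subset W^{k,p}$.

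*Compositions.* Let $F$ be smooth, with bounded derivatives up to order $k$, on an open set containing the image of $u\in W^{k,q}$. Then $F(u)\in W^{k,q}$ and
$$
\|F(u)\|_{k,q}\le C(1+\|u\|_{k,q})^k. \tag{5}
$$
Indeed, the chain rule produces products $\prod|\nabla^{a_i}u|$ with $a_i\ge1$ and $\sum a_i\le k$. A single factor lies in $L^q$. If there are several factors, then $q=p$ and at most two have order $k-1$. These lie in $L^{2p}$, and the others have lower order and are bounded.

### Reflection

A *model* is a pair $(J_*,L)$, where $J_*$ is a complex structure on $X$ and $L$ is a tangent space of $\mathcal L$ with $X=L\oplus J_*L$.

By $(H_p)$, the map $a+J_*b\mapsto a+ib$ identifies $X$, up to an equivalent norm, with a closed conjugation-invariant subspace of $Z=L^p(M,\mathbb C^d)$. Then $J_*=i$, and $L$ consists of the real elements of $X$. Write $\bar\partial=\partial_s+i\partial_t$.

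The Calderón–Zygmund inequality holds on $W^{1,p}(\mathbb R^2,Z)$. For a finite sum $\sum\eta_j(s,t)x_j$ with $\eta_j\in C_c^\infty$ and $x_j\in Z$, apply it at each point of $M$ and integrate the $p$-th powers. Such sums are dense, as one sees by mollifying simple functions.

Now let $v\in W^{1,p}(\mathbb H,X)$ have boundary values in $L$. Extend it by $v(s,-t)=\overline{v(s,t)}$. The traces match, so the extension is in $W^{1,p}(\mathbb R^2,X)$, and $\bar\partial v$ extends by the same rule. Hence
$$
\|\nabla v\|_{L^p(\mathbb H)}\le C_0\|\bar\partial v\|_{L^p(\mathbb H)}. \tag{6}
$$

## 3. Regularity

Fix a model. From now on $J$ always denotes a family of complex structures.

**Lemma 1.** *There is $\varepsilon>0$, depending only on $p$ and the model, such that the following holds for every $k\ge1$ and every rectangle $R$. Let $A\in W^{k,q}(R,\operatorname{End}X)$ and $J\in W^{k-1,\infty}$ satisfy $|A-1|\le\varepsilon$ and $|J-J_*|\le\varepsilon$. If $w\in W^{k,p}(R,X)$ is supported in $\operatorname{int}R$ and $Aw$ has boundary values in $L$, then*
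$$
\|w\|_{k,p}\le C\bigl(\|\bar\partial_Jw\|_{k-1,p}+\|w\|_{k-1,p}+S_k(A,w)\bigr).
$$
*Here $C$ depends only on $p$, the model, $k$, and a bound for $\|J\|_{k-1,\infty}$.*

*Proof.* Put $y=\partial_s^{k-1}w$ and $v=\partial_s^{k-1}(Aw)$. Traces commute with $\partial_s$, so $v$ has boundary values in $L$. We have
$$
\bar\partial v=\bar\partial_Jy+(J_*-J)\partial_ty+\bar\partial(v-y).
$$
Thus (6) gives
$$
\|\nabla y\|_p\le C_1\bigl(\|\bar\partial_Jy\|_p+\varepsilon\|\nabla y\|_p+\|\nabla(v-y)\|_p\bigr),
$$
where $C_1$ depends only on $p$ and the model. By the Leibniz rule,
$$
\|\nabla(v-y)\|_p\le\varepsilon\|\nabla y\|_p+CS_k(A,w),
$$
$$
\|\bar\partial_Jy\|_p\le C\bigl(\|\bar\partial_Jw\|_{k-1,p}+\|w\|_{k-1,p}\bigr).
$$
Take $\varepsilon=1/(4C_1)$ and absorb the two terms containing $\varepsilon$. This gives the required bound for $\partial_s^kw$.

For the other derivatives of order $k$, apply $\partial_s^a\partial_t^b$, with $a+b=k-1$, to the identity $\partial_tw=J(\partial_sw-\bar\partial_Jw)$. This yields
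$$
\|\partial_s^a\partial_t^{b+1}w\|_p\le C\bigl(\|\partial_s^{a+1}\partial_t^bw\|_p+\|\bar\partial_Jw\|_{k-1,p}+\|w\|_{k-1,p}\bigr).
$$
Induction on $b$ finishes the proof. ∎

Let $B\subset X$ be the open ball of radius $2r$ about $0$. Let $\phi:B\to X$ be smooth, with
$$
|d\phi-1|\le\varepsilon,\qquad d^j\phi\ \text{ bounded for }j\le k+1. \tag{7}
$$
The local form of (1) on a rectangle $R$ is
$$
\bar\partial_Ju=G,\qquad|u|\le r,\qquad|J-J_*|\le\varepsilon,\qquad\phi(u)\in L\ \text{ on }R\cap\partial\mathbb H. \tag{P}
$$
In Propositions 2 and 3, constants $C$ may depend on $p,k,r,\phi$, the model, the rectangles and the stated bound $N$. They do not otherwise depend on $u,G,J$.

**Proposition 2.** *Let $R'\Subset R$. If (P) holds and $\|u\|_{k,q}+\|G\|_{k,p}+\|J\|_{k,\infty}\le N$, then $u\in W^{k+1,p}(R',X)$, with norm at most $C$.*

*Proof.* Choose $R'\Subset R''\Subset R$ and a smooth cutoff $\chi$ supported in $\operatorname{int}R''$ and equal to $1$ on $R'$. For small $h\ne0$, write $u_h(s,t)=u(s+h,t)$ and $D_hu=(u_h-u)/h$. On $R''$ set
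$$
w=\chi D_hu,\qquad A=\int_0^1d\phi\bigl((1-\theta)u+\theta u_h\bigr)\,d\theta.
$$
The fundamental theorem of calculus gives
$$
Aw=\chi\,D_h\bigl(\phi(u)\bigr),
$$
so $Aw$ has boundary values in $L$. Also $|A-1|\le\varepsilon$, and $\|A\|_{k,q}\le C$ by (5). Both $w$ and
$$
\bar\partial_Jw=\chi\bigl(D_hG-(D_hJ)\partial_tu_h\bigr)+\bigl(\partial_s\chi+(\partial_t\chi)J\bigr)D_hu
$$
are bounded in $W^{k-1,p}$, uniformly in $h$. Lemma 1, (4) and (3) therefore give
$$
\|w\|_{k,p}\le C\bigl(1+\|w\|_{k-1,2p}\bigr)\le C\bigl(1+\|w\|_{k,p}^{1/p}\bigr).
$$
The left side is finite and $p>1$. Hence $\|w\|_{k,p}\le C$, uniformly in $h$.

The space $W^{k,p}(R'',X)$ is reflexive, being isomorphic to a closed subspace of an $L^p$ space. Letting $h\to0$ shows that $\chi\partial_su\in W^{k,p}$, with norm at most $C$. The equation $\partial_tu=J(\partial_su-G)$ gives the same for $\partial_tu$ on $R'$. ∎

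**Localisation.** Suppose we are given a point $z_0\in K$, a complex structure $J_*$ for which $\mathcal L$ is totally real, and a point $x_*\in X$, with $x_*\in\mathcal L$ if $z_0\in\partial\mathbb H$. Translate $X$ so that $x_*=0$.

* If $z_0\in\partial\mathbb H$, take $L=T_0\mathcal L$ and a submanifold chart $\phi$ normalised by $\phi(0)=0$ and $d\phi(0)=1$. It maps $\mathcal L$, near $0$, into $L$.
* Otherwise take any tangent space $L$ and $\phi=\mathrm{id}$, and use only neighbourhoods of $z_0$ that miss $\partial\mathbb H$.

By continuity of the derivatives of $\phi$, condition (7) holds for all sufficiently small $r$. If $\mathcal L$ has bounded charts, the threshold for $r$ is independent of $k$.

**Proof of Theorem A(i).** Localise at $z_0\in K$ with $x_*=u(z_0)$ and $J_*=J(z_0)$. Since $u$ and $J$ are continuous, (P) holds on a rectangular neighbourhood of $z_0$. Apply Proposition 2 at orders $1,\dots,k$ on shrinking rectangles. Finitely many of the resulting neighbourhoods cover $K$. ∎

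## 4. The linear estimate

We first remove the assumed bound on $u$ from Proposition 2.

**Proposition 3.** *There is $\gamma>0$, depending only on $p$ and the model, with the following property. Suppose $r\sup_B|d^2\phi|\le\gamma$ and $R'\Subset R$. If (P) holds with $u\in W^{1,2p}$, $G\in W^{k,p}$ and $\|\nabla^kG\|_p+\|J\|_{k,\infty}\le N$, then $\|u\|_{W^{k+1,p}(R')}\le C$.*

*Proof.* **Step 1: $\|G\|_{k,p}\le C$.** Fix a smooth function $\eta$ with $\int\eta=1$, supported in $R$ away from its four sides. For $|\alpha|<k$, the integral
$$
\int\eta\,\partial^\alpha G=\pm\int(\partial^\alpha\eta)\,\bar\partial_Ju
$$
is bounded by $C$: integrate by parts once more and use $|u|\le r$. The Poincaré inequality $\|v-\int\eta v\|_p\le C\|\nabla v\|_p$ holds for $Z$-valued maps by Fubini. Apply it to $v=\partial^\alpha G$ for $|\alpha|=k-1,\dots,0$.

**Step 2: a bound for $\nabla u$ in $L^{2p}$.** By Proposition 2, $u\in W^{2,p}_{\rm loc}(\operatorname{int}R)$. Choose $R'\Subset R''\Subset R$ and a smooth $\chi\ge0$ that is supported in $\operatorname{int}R$, is positive on $R''$, and has $|\nabla\chi|\le1$. Put
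$$
E=\|\chi\nabla u\|_{2p}<\infty,\qquad g=\chi^2|\nabla^2u|,\qquad b=\sup_B|d^2\phi|.
$$

Apply Lemma 1 at order one, with $w=\chi^2\partial_su$ and $A=d\phi(u)$. Here $Aw=\chi^2\partial_s(\phi(u))$ has boundary values in $L$, and $S_1(A,w)\le bE^2$. Since $\bar\partial_J\partial_su=\partial_sG-(\partial_sJ)\partial_tu$, we have
$$
\|\bar\partial_Jw\|_p+\|w\|_p\le C(1+E).
$$
The lemma thus controls $\chi^2\nabla\partial_su=\nabla w-2\chi(\nabla\chi)\partial_su$. Differentiating $\partial_tu=J(\partial_su-G)$ then controls $\chi^2\partial_t^2u$. Altogether,
$$
\|g\|_p\le C_2\,bE^2+C(1+E). \tag{8}
$$
The constant $C_2$ depends only on $p$ and the model, because it involves $J$ only through $|J|\le|J_*|+\varepsilon$.

Next we bound $E$ in terms of $g$. Extend $g$ by zero. For $e=(1,0)$ or $(0,1)$, put
$$
M_eg(z)=\sup_{h>0}\frac1h\int_0^hg(z+\tau e)\,d\tau.
$$
Let $\chi(z)>0$ and $h=\theta\chi(z)$, where $0<\theta\le\frac12$. On the segment $[z,z+he]$ we have $\chi\ge\chi(z)/2$, so the segment lies in $R$. For almost every $z$ and all such $\theta$, Taylor's formula gives
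$$
\chi(z)|\partial_eu(z)|\le\chi(z)\Bigl(\frac{2r}h+\int_0^h|\partial_e^2u(z+\tau e)|\,d\tau\Bigr)\le\frac{2r}\theta+4\theta M_eg(z).
$$
The choice $\theta=\frac12\sqrt{r/(r+M_eg(z))}$ yields $\chi^2|\partial_eu|^2\le36r(r+M_eg)$. Applying the maximal theorem on each line, we get
$$
E^2\le C_3\,r\|g\|_p+C, \tag{9}
$$
where $C_3$ depends only on $p$.

Take $\gamma=1/(2C_2C_3)$. Then (8) and (9) give $E^2\le\frac12E^2+C(1+E)$, so $E\le C$. Hence $\|u\|_{W^{1,2p}(R'')}\le C$.

**Step 3.** Apply Proposition 2 at orders $1,\dots,k$ on rectangles shrinking from $R''$ to $R'$. ∎

We now apply this at the scale on which $\nabla^kG$ has size one, and count the squares needed.

**Proof of Theorem A(ii) and (iii).**

*Choice of $\delta$.* Localise at each $z_0\in K$ with $x_*=u_0(z_0)$ and $J_*=J_0(z_0)$. Choose $r$ so that (7) holds and $r\sup_B|d^2\phi|\le\gamma$. Choose a neighbourhood $U\subset\operatorname{int}\Omega$ of $z_0$, open in $\mathbb H$, on which $|u_0-x_*|\le r/2$ and $|J_0-J_*|\le\varepsilon/2$.

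Finitely many such $U$ cover $K$. Let $\delta$ be the least of the corresponding numbers $r/2$ and $\varepsilon/2$. Then every solution in (ii) satisfies (P), after translation by $x_*$, on every rectangle in $U$. The number $\delta$ is independent of $c$, and it depends on $k$ only through the threshold for $r$ in (7). So (iii) will follow once we have proved (ii) with this $\delta$.

For a dyadic square $Q\subset\mathbb H$ of side $\ell(Q)\le1$, let $Q^*$ be the part of its concentric triple that lies in $\mathbb H$. Cover $K$ by finitely many such squares $Q_0$, each with $Q_0^*$ inside one of the sets $U$. It suffices to estimate $u$ on one $Q_0$. Put
$$
\lambda=(k+1)p-2>0,\qquad\mu(V)=\int_{V\cap\Omega}|\nabla^kG|^p.
$$

*Rescaling.* For dyadic $Q\subset Q_0$ of side $\ell$, we claim that
$$
\ell^\lambda\mu(Q^*)\le9\quad\Longrightarrow\quad\|u\|^p_{W^{k+1,p}(Q)}\le C\ell^{-\lambda}. \tag{10}
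$$
Set $\tilde u(z)=u(a+\ell z)$, $\tilde J(z)=J(a+\ell z)$ and $\tilde G(z)=\ell\,G(a+\ell z)$. For suitable $a$, the pair $(Q,Q^*)$ becomes one of two fixed pairs:

* $[0,1]^2\Subset[-1,2]\times[0,2]$, if $Q$ meets $\partial\mathbb H$;
* $[0,1]\times[2,3]\Subset[-1,2]\times[1,4]$ otherwise, where no boundary condition is needed.

The rescaled maps satisfy (P), with $\|\tilde J\|_{k,\infty}\le c$ and $\|\nabla^k\tilde G\|_p^p=\ell^\lambda\mu(Q^*)\le9$. Proposition 3 gives $\int_Q|\nabla^ju|^p\le C\ell^{2-jp}\le C\ell^{-\lambda}$ for $j\le k+1$. This proves (10).

*Counting.* Call a dyadic square $P\subset\mathbb H$ of side at most $1$ *heavy* if $\ell(P)^\lambda\mu(P)>1$. There are finitely many heavy squares, since $\mu$ is finite and compactly supported. Each contains a minimal heavy square, and the minimal ones have disjoint interiors. Summing a geometric series over the ancestors of each minimal square gives
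$$
\sum_{P\text{ heavy}}\ell(P)^{-\lambda}\le\frac1{1-2^{-\lambda}}\sum_{P\text{ minimal}}\ell(P)^{-\lambda}\le\frac{\mu(\Omega)}{1-2^{-\lambda}}. \tag{11}
$$

Starting from $Q_0$, split a square $Q$ into its four children whenever one of the at most nine squares of side $\ell(Q)$ that form $Q^*$ is heavy. This process stops. The final squares tile $Q_0$ and satisfy the hypothesis of (10).

Charge each final square other than $Q_0$ to a heavy square that caused its parent to split. That heavy square has twice its side, and is charged at most $36$ times. We already know from (i) that $u\in W^{k+1,p}(Q_0)$, so (10) and (11) give
$$
\|u\|^p_{W^{k+1,p}(Q_0)}\le C\Bigl(\ell(Q_0)^{-\lambda}+36\cdot2^\lambda\sum_{P\text{ heavy}}\ell(P)^{-\lambda}\Bigr)\le C\bigl(1+\|\nabla^kG\|^p_{L^p(\Omega)}\bigr).
$$
This proves (ii) and (iii). ∎

## 5. Proof of Theorem B

The same reflection works for weak solutions. Fix $z_0=(s_0,t_0)\in K$ and use the model $J_*=J(z_0)$, $L=T_{x(s_0)}\mathcal L$. Let $\phi$ be a normalised chart at $x(s_0)$. Then $\Lambda(s)=d\phi(x(s))^{-1}$ maps $L$ onto $T_{x(s)}\mathcal L$. Define
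$$
\Theta(s,t)(a+ib)=\Lambda(s)a+J(s,t)\Lambda(s)b\qquad(a,b\in L).
$$
Since $\Theta(z_0)=1$, both $\Theta$ and $T=\Theta^{-1}$ are defined and of class $W^{1,\infty}$ near $z_0$. We have $TJ=iT$, and $T$ maps $T_{x(s)}\mathcal L$ onto $L$. Choose a cutoff $\chi$ supported in this neighbourhood and in $\operatorname{int}\Omega$, with $\chi=1$ near $z_0$. Put $v=\chi Tu$.

Regard $T$ as a map into $Z$. Identify $Z^*$ with $L^{p'}(M,\mathbb C^d)$ through the pairing $\operatorname{Re}\int_Ma\cdot\bar\eta$, so that $i^*=-i$.

Let $\eta\in C_c^\infty(\mathbb R^2,Z^*)$ be real on $\partial\mathbb H$. Then $\psi=\chi T^*\eta$ is an allowed test function, because on $\partial\mathbb H$
$$
\langle J\xi,\psi\rangle=\chi\langle iT\xi,\eta\rangle=0\qquad\text{for }\xi\in T_{x(s)}\mathcal L.
$$
Moreover $J^*\psi=-\chi T^*(i\eta)$, so
$$
\partial_s\psi+\partial_t(J^*\psi)=\chi T^*(\partial_s-i\partial_t)\eta+O(|\eta|).
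$$
The hypothesis therefore gives
$$
\Bigl|\int_{\mathbb H}\langle v,(\partial_s-i\partial_t)\eta\rangle\Bigr|\le C(c_u+\|u\|_p)\|\eta\|_{p'}. \tag{12}
$$

Extend $v$ by $v(s,-t)=\overline{v(s,t)}$. For arbitrary $\eta\in C_c^\infty(\mathbb R^2,Z^*)$, apply (12) to $\eta(s,t)+\overline{\eta(s,-t)}$, which is real on $\partial\mathbb H$. Reflection commutes with $\partial_s-i\partial_t$, so we obtain (12) for $\eta$ itself, with the integral taken over $\mathbb R^2$.

By duality in $L^p(\mathbb R^2\times M)$, the distribution $\bar\partial v$ lies in $L^p(\mathbb R^2,Z)$, with norm at most $C(c_u+\|u\|_p)$. By the Calderón–Zygmund inequality, the mollifications of $v$ are Cauchy in $W^{1,p}(\mathbb R^2,X)$. Hence $v$, and with it $\chi u=\Theta v$, lies in $W^{1,p}$ with norm at most $C(c_u+\|u\|_p)$. A finite covering of $K$ completes the proof. ∎

## 6. Without bounded charts, $\delta$ can depend on $k$

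This section is not used in the proofs. It shows that the hypothesis of Theorem A(iii) cannot be omitted, even for the weaker estimate (2) with $G=0$ and constant $J$.

Let $p=2$, and let $H$ be a real Hilbert space with orthonormal basis $(e_{nm})_{n,m\ge1}$. Let $\beta:H\to\mathbb R$ be a smooth function of $|\xi|^2$, with $\beta(0)=1$ and support in $\{|\xi|\le\frac12\}$. On $\mathbb R\times H$ define
$$
F=\sum_{n\ge1}F_n,\qquad F_n(x,\xi)=\sum_{m\ge1}(2m)^{-n}\beta(n\xi-e_{nm})\sin mx.
$$
For fixed $n$ the summands have uniformly separated supports, so $F_n$ is smooth. For $j\le n$ we have $|d^jF_n|\le C_jn^j2^{-n}$. Thus $\sum_{n\ge j}F_n$ converges uniformly with all derivatives up to order $j$, and $F$ is smooth. Also
$$
F(x,0)=0,\qquad F(x,e_{nm}/n)=(2m)^{-n}\sin mx.
$$

In $X=\mathbb C^2\oplus H_{\mathbb C}$, with $J=J_0=i$, consider the smooth submanifold
$$
\mathcal L=\{(x,\ y+iF(x,\xi),\ \xi):x,y\in\mathbb R,\ \xi\in H\}.
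$$
It satisfies $(H_2)$. It is totally real, since each tangent space is the image of $\mathbb R^2\oplus H$ under a complex-linear shear.

Take $K=[0,1]^2\subset\operatorname{int}\Omega$ and write $z=s+it$. The maps
$$
u_0(z)=(z,0,0),\qquad u_{nm}(z)=\bigl(z,\ (2m)^{-n}e^{imz},\ e_{nm}/n\bigr)
$$
are holomorphic and have boundary values in $\mathcal L$. They satisfy $\|u_{nm}-u_0\|_{L^\infty}\le2/n$.

Given $\delta>0$, choose $k=n\ge2/\delta$ and let $m\to\infty$. Then $u_{nm}-u_0$ stays bounded in $W^{k,\infty}(\Omega)$, while
$$
\|\partial_s^{k+1}(u_{nm}-u_0)\|_{L^2(K)}^2=4^{-n}m^2\int_0^1e^{-2mt}\,dt\longrightarrow\infty.
$$
So no single $\delta$ gives (2) for all $k$.
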